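# A short proof of the Kashiwara–Nakashima theorem on localized quiver Hecke categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kashiwara and Nakashima proved that the simple objects of the localized category $\widetilde{\mathscr C}_w$ form a crystal isomorphic to the cellular crystal $B_{i_1}\otimes\cdots\otimes B_{i_\ell}$, and that this crystal is connected. We give a short proof for every symmetrizable Kac–Moody algebra and every $w$. Multiplying by a high power of one invertible object moves any simple object to a region where the classical branching rules for quiver Hecke algebras apply. One use of duality then finishes the proof.

## 1. Introduction

Fix a symmetrizable Cartan datum with index set $I$, weight lattice $P$, simple roots $\alpha_i$ and simple coroots $h_i$. Put $d_i=(\alpha_i,\alpha_i)/2$. Let $R$ be an associated quiver Hecke algebra over a field $\mathbf k$. Let $R\text{-gmod}$ be its category of finite-dimensional graded modules, with convolution product $\circ$ and unit $\mathbf 1$.

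Morphisms are homogeneous of arbitrary degree, and $\mathrm{HOM}$ is the graded space they span. Objects are identified up to grading shift, also when we count composition factors. The simple modules then form the crystal $B(\infty)$ [LV].

Fix a reduced word $\mathbf i=(i_1,\dots,i_\ell)$ of a Weyl group element $w$. Kashiwara, Kim, Oh and Park [L1, L2] constructed a rigid monoidal category $\widetilde{\mathscr C}_w$, a functor $Q\colon R\text{-gmod}\to\widetilde{\mathscr C}_w$, and invertible objects $C_\lambda$ for $\lambda\in P$. We write $\mathscr D$ for the right dual, and put $L_i=Q(L(i))$, where $L(i)$ is the simple $R(\alpha_i)$-module.

We assume that every $i\in I$ occurs in $\mathbf i$. This loses nothing. The category $\widetilde{\mathscr C}_w$ depends only on the letters that occur, and for any other letter both crystals below have, by definition, $\varepsilon_i=\varphi_i=-\infty$ and zero operators.

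The *string* $s(M)\in\mathbb Z_{\ge0}^\ell$ of a simple module $M$ is defined by
$$M_\ell=M,\qquad s(M)_k=\varepsilon^*_{i_k}(M_k),\qquad M_{k-1}=(\tilde e^*_{i_k})^{s(M)_k}M_k .$$
The Demazure crystal $B_w(\infty)$ consists of the $M$ with $M_0=\mathbf 1$ ([K, §3], [L2, Prop. 3.1]). For $\lambda\in P$ define $m(\lambda)\in\mathbb Z^\ell$ by
$$m_k(\lambda)=\langle h_{i_k},\,s_{i_{k+1}}\cdots s_{i_\ell}\lambda\rangle .$$
Let $\mathbf B=B_{i_1}\otimes\cdots\otimes B_{i_\ell}$ be the cellular crystal, identified with $\mathbb Z^\ell$ as in §2.1.

**Theorem** (Kashiwara–Nakashima [KN, Theorems 6.13, 9.3 and 9.4]).

**(A)** *There is a unique bijection $K\colon\operatorname{Irr}\widetilde{\mathscr C}_w\to\mathbf B$ such that*
$$K(C_\lambda\circ QM)=s(M)+m(\lambda)\qquad(\lambda\in P,\ M\in B_w(\infty)).$$

**(B)** *Let $X$ be a simple object and $i\in I$. Then*
$$\widetilde F_iX:=\operatorname{hd}(L_i\circ X)\quad\text{and}\quad \widetilde E_iX:=\operatorname{hd}(X\circ\mathscr DL_i)$$
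*are simple, and $\mathrm{HOM}(L_i\circ X,X\circ L_i)$ is one-dimensional. Write its degree as $2d_i\varepsilon_i(X)+(\alpha_i,\operatorname{wt}X)$, and put $\varphi_i(X)=\varepsilon_i(X)+\langle h_i,\operatorname{wt}X\rangle$. These data make $\operatorname{Irr}\widetilde{\mathscr C}_w$ a crystal, and $K$ is an isomorphism of crystals.*

**(C)** *The crystal $\mathbf B$ is connected.*

The map $K$ and the crystal data are exactly those of [KN]. In their notation $\varepsilon_i(X)=d_i^{-1}\widetilde\Lambda(L_i,X)$. Their recursive formulation, Main Theorem 7.1, is recovered in §6.

### Previous work

Kanakubo and Nakashima [KaN] proved (C) in finite type, using translations of $\mathbf B$. Nakashima [N] proved a version of (A) and (B) for the longest element in finite type. Jung and Park [JP] study string parametrizations of $\operatorname{Irr}\widetilde{\mathscr C}_w$, and [KN] credits them with a treatment of the bijectivity as well.

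The only proof of the full theorem that I know is that of [KN]; recent work such as [J] builds on it. That proof compares $\widetilde{\mathscr C}_w$ with $\widetilde{\mathscr C}_{ws_{i_\ell}}$ by a case analysis. It uses affinizations in categories of pro-objects, root objects, normal sequences, and the full faithfulness of $\mathscr C_w\to\widetilde{\mathscr C}_w$. For surjectivity it also uses an equivalence $\widetilde{\mathscr C}_{ws_i}\simeq\widetilde{\mathscr C}_{w,s_i}$ with a second kind of localization. Connectedness is then deduced from the categorical result.

### What is new

The proof below needs none of those tools, and proves (A) and (B) inside the single category $\widetilde{\mathscr C}_w$. It has two new steps.

1. **Every point of $\mathbf B$ can be translated into $B_w(\infty)$ while all the $\varepsilon_i$ become positive** (Lemma 2). The direction is $m(-w^{-1}\rho)$, and the proof is a short induction with the tensor product rule. This gives connectedness without any category, and it gives the surjectivity of $K$. It also transfers the branching rules for modules to all simple objects.
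2. **Heads and socles are determined by one inequality** (§5). The combinatorial function $\varepsilon_i\circ K$ is subadditive on composition factors of products, and it equals $-1$ on $\mathscr DL_i$. This replaces the theory of R-matrices in $\widetilde{\mathscr C}_w$. In particular, we prove rather than assume that the data in (B) are well defined.

Lemmas 1 and 3 are known, and we reprove them. Lemma 1 is in [KaN] for finite type and in [KN] in general. Lemma 3 is the leading-term argument of Berenstein and Zelevinsky [BZ]. The objects $C_\lambda$ with $m(\lambda)\ge0$ were studied in [L2] by means of generalized determinantial modules.

## 2. Quoted background

This section lists what we quote for the proof of the Theorem. These results all predate [KN], and none concerns a crystal structure on the localization. Some of them were originally proved with R-matrices in $R\text{-gmod}$.

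### 2.1. The cellular crystal

We use Kashiwara's tensor product rule [K]:

- $\varepsilon_i(a\otimes b)=\max(\varepsilon_i(a),\,\varepsilon_i(b)-\langle h_i,\operatorname{wt}a\rangle)$;
- $\tilde f_i$ acts on $a$ if $\varphi_i(a)>\varepsilon_i(b)$, and on $b$ otherwise;
- $\tilde e_i$ acts on $a$ if $\varphi_i(a)\ge\varepsilon_i(b)$, and on $b$ otherwise.

Identify $x\in\mathbb Z^\ell$ with $(-x_1)_{i_1}\otimes\cdots\otimes(-x_\ell)_{i_\ell}\in\mathbf B$, and put
$$\sigma_k(x)=x_k+\sum_{p<k}\langle h_{i_k},\alpha_{i_p}\rangle x_p .$$
Then $\operatorname{wt}x=-\sum_kx_k\alpha_{i_k}$ and $\varepsilon_i(x)=\max\{\sigma_k(x):i_k=i\}$. The operator $\tilde f_i$ adds $1$ to $x_k$ at the last $k$ attaining this maximum, and $\tilde e_i$ subtracts $1$ at the first. They are mutually inverse bijections. For a word in which $i$ does not occur, $\varepsilon_i=-\infty$.

### 2.2. Modules

A *word* of a module $V$ is a sequence $\nu$ with $e(\nu)V\ne0$. The number $\varepsilon_i(V)$, respectively $\varepsilon_i^*(V)$, is the largest $c$ such that some word of $V$ begins, respectively ends, with $i^c$. Below, $M$ is a simple module.

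**(M1)** The words of $U\circ V$ are the shuffles of a word of $U$ with a word of $V$. Hence each composition factor of $U\circ V$ has $\varepsilon_i\le\varepsilon_i(U)+\varepsilon_i(V)$. ([KL], [LV, §2].)

**(M2)** If $c=\varepsilon_i^*(M)$, then $\nu i^c$ is a word of $M$ if and only if $\nu$ is a word of $(\tilde e_i^*)^cM$. ([KL], [LV, §2].)

**(M3)** There are morphisms
$$L(i)\circ M\twoheadrightarrow\tilde f_iM\hookrightarrow M\circ L(i)$$
whose composite has degree $2d_i\varepsilon_i(M)+(\alpha_i,\operatorname{wt}M)$. In each of the two products $\tilde f_iM$ occurs once, and all other composition factors have $\varepsilon_i\le\varepsilon_i(M)$. The mirror statement holds for $\tilde f_i^*$ and $\varepsilon_i^*$. ([KL], [LV, §2]; for the degree, [KKOP, Cor. 3.8].)

**(M4)** The map $M\mapsto(\tilde e_i^*)^cM\otimes(-c)_i$, where $c=\varepsilon_i^*(M)$, is a strict crystal embedding $B(\infty)\to B(\infty)\otimes B_i$. ([K, Thm. 2.2.1], [LV, §7].)

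**(M5)** For dominant $\Lambda$, the determinantial module $\mathsf M_\Lambda=\mathsf M(w\Lambda,\Lambda)$ lies in $B_w(\infty)$ and has string $m(\Lambda)$. (Apply the rule for $\varepsilon_i^*$ in [L1, Lemma 3.23] along $\mathbf i$.)

Iterating (M4) gives a strict embedding
$$B(\infty)\to B(\infty)\otimes\mathbf B,\qquad M\mapsto M_0\otimes s(M).$$
So $s$ is injective on $B_w(\infty)$. Let $\Sigma=s(B_w(\infty))\subset\mathbb Z^\ell_{\ge0}$, and for $x\in\Sigma$ let $M(x)\in B_w(\infty)$ be the module with string $x$. Since $\varepsilon_i(\mathbf 1)=\varphi_i(\mathbf 1)=0$, the tensor product rule for $\mathbf 1\otimes x$ gives, for $x\in\Sigma$,
$$\varepsilon_i(M(x))=\max(0,\varepsilon_i(x)),\tag{1}$$
$$\varepsilon_i(x)\ge0\ \Longrightarrow\ \tilde f_ix\in\Sigma\ \text{ and }\ M(\tilde f_ix)=\tilde f_iM(x),\tag{2}$$
$$\varepsilon_i(x)>0\ \Longrightarrow\ \tilde e_ix\in\Sigma .\tag{3}$$

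### 2.3. The localization

By [L1, Thm. 5.9], $\widetilde{\mathscr C}_w$ is the localization of $R\text{-gmod}$ at the modules $\mathsf M_\Lambda$. The following facts are from [L1, §§2, 4, 5], except for the existence of right duals and the kernel of $Q$, which are from [L2, §3].

**(Q1)** $\widetilde{\mathscr C}_w$ is a rigid abelian monoidal category with biexact product. Its objects have finite length, and $\mathrm{HOM}(X,X)=\mathbf k$ for simple $X$. The functor $Q$ is exact and monoidal, and it preserves weights and degrees.

**(Q2)** $C_\lambda$ has weight $w\lambda-\lambda$. We have $C_\lambda\circ C_\mu\simeq C_{\lambda+\mu}$, and $C_\Lambda=Q\mathsf M_\Lambda$ for dominant $\Lambda$. There are isomorphisms $C_\lambda\circ X\to X\circ C_\lambda$ of degree $-(w\lambda+\lambda,\operatorname{wt}X)$.

**(Q3)** For a simple module $M$, the object $QM$ is simple if $M\in B_w(\infty)$, and zero otherwise. Every simple object has the form $C_\lambda\circ QM$ with $M$ simple.

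**(Q4)** By the construction of the localization, a morphism $f\colon QU\to QV$ is represented by a module map $g\colon\mathsf M_\Lambda\circ U\to V\circ\mathsf M_\Lambda$ for some dominant $\Lambda$. Up to isomorphisms $Qg$ is $C_\Lambda\circ f$. In particular $Qg\ne0$ if $f\ne0$.

## 3. Translating into the Demazure crystal

Lemmas 1 and 2 hold for any reduced word, whether or not it contains every letter.

**Lemma 1.** *Translation by $m(\lambda)$ commutes with all $\tilde e_i$ and $\tilde f_i$ on $\mathbf B$. It adds $w\lambda-\lambda$ to $\operatorname{wt}$, and it adds $-\langle h_i,w\lambda\rangle$ to $\varepsilon_i$.*

*Proof.* Put $\lambda_k=s_{i_{k+1}}\cdots s_{i_\ell}\lambda$, so that $\lambda_0=w\lambda$ and $\lambda_\ell=\lambda$. Then $m_k(\lambda)\alpha_{i_k}=\lambda_k-\lambda_{k-1}$ and $m_k(\lambda)=-\langle h_{i_k},\lambda_{k-1}\rangle$. Telescoping gives $\operatorname{wt}m(\lambda)=w\lambda-\lambda$ and
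$$\sigma_k(m(\lambda))=m_k(\lambda)+\langle h_{i_k},\lambda_{k-1}-\lambda_0\rangle=-\langle h_{i_k},w\lambda\rangle .$$
So the translation adds the same constant to all $\sigma_k$ with $i_k=i$. ∎

**Lemma 2.** *Suppose that $m_k(\lambda)>0$ for all $k$. For every $x\in\mathbf B$, we have $x+n\,m(\lambda)\in\Sigma$ for all large $n$.*

*Proof.* We use induction on $\ell$, the case $\ell=0$ being trivial. Put $i=i_1$, and let primes refer to the word $(i_2,\dots,i_\ell)$. Write $x=(t,y)\in\mathbb Z\times\mathbf B'$. Then $m(\lambda)=(c,m'(\lambda))$ with $c=\langle h_i,s_{i_2}\cdots s_{i_\ell}\lambda\rangle>0$.

If $z\in\Sigma'$, then $(0,z)\in\Sigma$, by the definition of strings. Also $\tilde f_i\Sigma\subset\Sigma$ by (2), because $\varepsilon_i(u)\ge\sigma_1(u)=u_1\ge0$ for $u\in\Sigma$. Hence
$$\tilde f_i^{\,a}(0,z)\in\Sigma\qquad(z\in\Sigma',\ a\ge0).\tag{4}$$

By the tensor product rule, $\tilde f_i(t,y)$ equals $(t+1,y)$ if $t+\varepsilon_i(y)<0$, and $(t,\tilde f_iy)$ otherwise. Put $N=\max(0,\,t+\varepsilon_i(y))$. If $t\ge0$, then
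$$(t,y)=\tilde f_i^{\,t+N}(0,\tilde e_i^{\,N}y).\tag{5}$$
Indeed $\varepsilon_i(\tilde e_i^Ny)\le-t$, with equality if $N>0$. So the first $t$ applications of $\tilde f_i$ act on the first factor, and the remaining $N$ act on the second.

By Lemma 1, $\varepsilon_i(y+n\,m'(\lambda))=\varepsilon_i(y)-nc$. Thus $N$ is the same for all the points $x+n\,m(\lambda)$. Once $t+nc\ge0$, formula (5) and Lemma 1 give
$$x+n\,m(\lambda)=\tilde f_i^{\,t+nc+N}\bigl(0,\ \tilde e_i^{\,N}y+n\,m'(\lambda)\bigr).$$
By induction, $\tilde e_i^Ny+n\,m'(\lambda)\in\Sigma'$ for large $n$. Now apply (4). ∎

Let $\rho$ be the sum of the fundamental weights, and put $\theta=-w^{-1}\rho$. Since $\mathbf i$ is reduced,
$$m_k(\theta)=\langle s_{i_1}\cdots s_{i_{k-1}}h_{i_k},\,\rho\rangle>0 .$$
By Lemma 1, translation by $m(\theta)$ raises every $\varepsilon_i$ by $1$. Call $x$ *good* if $x\in\Sigma$ and $\varepsilon_i(x)\ge0$ for all $i$. Lemma 2 now shows:
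$$\text{for every }x\in\mathbf B,\text{ the point }x+m(n\theta)\text{ is good for all large }n.\tag{6}$$

**Proof of (C).** If $x\in\Sigma$ is not the origin $\mathbf 0$, then $\varepsilon_i(M(x))>0$ for some $i$. By (1) and (3), $\tilde e_ix\in\Sigma$, and this point has a smaller coordinate sum. So every point of $\Sigma$ is connected to $\mathbf 0$. By (6), any two points of $\mathbf B$ are carried into $\Sigma$ by a common translation. By Lemma 1 this translation is an automorphism of the crystal graph, so the two points are connected. ∎

*Example.* Dominant weights would not suffice for (6). Take type $A_2$, $\mathbf i=(1,2)$ and $x=(1,0)$, so that $M(x)=L(1)$. Here $\varepsilon_2(x)=-1$, and $Q$ kills $\tilde f_2L(1)$. Translation by $m(\Lambda_1)=(1,0)$ or $m(\Lambda_2)=(1,1)$ never raises $\varepsilon_2$. Translation by $m(\theta)=(1,2)$ does.

## 4. The bijection

**Lemma 3.** *If $x,y\in\Sigma$, then $x+y\in\Sigma$, and $M(x+y)$ is a composition factor of $M(x)\circ M(y)$.*

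*Proof.* For a nonzero module $V$, let $T(V)$ be the set of $a\in\mathbb Z_{\ge0}^\ell$ such that some word of $V$ ends with $i_1^{a_1}\cdots i_\ell^{a_\ell}$. This set is finite and nonempty, and it is the union of the sets $T(N)$ over the composition factors $N$ of $V$. By (M1), $T(U\circ V)=T(U)+T(V)$.

Order $\mathbb Z^\ell$ lexicographically, starting from the last coordinate. This order is compatible with addition. Applying (M2) repeatedly gives $\max T(N)=s(N)$ for simple $N$.

Hence $\max T(M(x)\circ M(y))=x+y$, and some composition factor $N$ has $s(N)=x+y$. Since $\operatorname{wt}N=\operatorname{wt}(x+y)$, the module $N_0$ has weight zero. So $N_0=\mathbf 1$ and $N=M(x+y)$. ∎

**Proof of (A).** Let $\Lambda$ be dominant and $x\in\Sigma$. By (M5) and Lemma 3, $M(x+m(\Lambda))$ is a composition factor of both $\mathsf M_\Lambda\circ M(x)$ and $M(x)\circ\mathsf M_\Lambda$. The exact functor $Q$ does not kill this factor. It sends both products to simple objects, since $C_\Lambda$ is invertible. So $Q$ kills all their other composition factors, and
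$$C_\Lambda\circ QM(x)\simeq QM(x+m(\Lambda)).\tag{7}$$

Next suppose that $QM(x)\simeq QM(y)$. By (Q4) there is a map $g\colon\mathsf M_\Lambda\circ M(x)\to M(y)\circ\mathsf M_\Lambda$ with $Qg\neq0$. Some composition factor of its image survives $Q$. By the previous paragraph, that factor is both $M(x+m(\Lambda))$ and $M(y+m(\Lambda))$. Hence $x=y$.

Now let $\lambda,\mu\in P$ and $x,y\in\Sigma$. Choose $\Lambda$ such that $\lambda+\Lambda$ and $\mu+\Lambda$ are dominant. Multiplying by $C_\Lambda$ and using the last two paragraphs, we obtain
$$C_\lambda\circ QM(x)\simeq C_\mu\circ QM(y)\iff x+m(\lambda)=y+m(\mu).$$
Together with (Q3), this shows that $K$ is well defined, unique and injective. It is surjective by (6). ∎

Write $S(x)$ for the simple object with $K(S(x))=x$. By construction and Lemma 1,
$$S(x)=QM(x)\ \ (x\in\Sigma),\qquad C_\lambda\circ S(x)\simeq S(x+m(\lambda)),\qquad\operatorname{wt}S(x)=\operatorname{wt}x.\tag{8}$$

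## 5. The crystal structure

The branching rules (M1) and (M3) extend to all simple objects.

**Lemma 4.** *Let $x,y\in\mathbf B$ and $i\in I$.*

(a) *Every composition factor $S(z)$ of $S(x)\circ S(y)$ satisfies $\varepsilon_i(z)\le\varepsilon_i(x)+\varepsilon_i(y)$.*

(b) *There are morphisms*
$$L_i\circ S(x)\twoheadrightarrow S(\tilde f_ix)\hookrightarrow S(x)\circ L_i$$
*whose composite has degree $2d_i\varepsilon_i(x)+(\alpha_i,\operatorname{wt}x)$. In each of the two products $S(\tilde f_ix)$ occurs once, and every other composition factor $S(z)$ has $\varepsilon_i(z)\le\varepsilon_i(x)$.*

*Proof.* First let $x$ and $y$ be good. For any module $V$, the composition factors of $QV$ are the $S(z)$ such that $z\in\Sigma$ and $M(z)$ is a composition factor of $V$, with the same multiplicities. By (1) we have $\varepsilon_i(z)\le\varepsilon_i(M(z))$, with equality for $z=x$ and $z=y$. By (2) we have $Q(\tilde f_iM(x))=S(\tilde f_ix)$. So (a) and (b) follow by applying $Q$ to (M1) and (M3).

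By (6), it remains to show that both statements are preserved when $x$ or $y$ is translated by $m(\lambda)$, for any $\lambda\in P$. By (8) and (Q2), such a translation multiplies the products by $C_\lambda$. It therefore translates the labels $z$ of all their composition factors by $m(\lambda)$. By Lemma 1 it commutes with $\tilde f_i$ and changes both sides of each inequality by the same amount.

For the morphisms in (b), apply $C_\lambda\circ-$ and precompose with the isomorphism induced by $L_i\circ C_\lambda\to C_\lambda\circ L_i$. By (Q2), this changes the degree by $-(\alpha_i,w\lambda+\lambda)$. By Lemma 1, the number $2d_i\varepsilon_i(x)+(\alpha_i,\operatorname{wt}x)$ changes by
$$-2(\alpha_i,w\lambda)+(\alpha_i,w\lambda-\lambda)=-(\alpha_i,w\lambda+\lambda),$$
which is the same amount. ∎

**Proof of (B).** Put $L=L_i$. By (2), $L=S(\tilde f_i\mathbf 0)$ is simple. So is $\mathscr DL$, because $\mathscr D$ is an anti-equivalence. The duality morphisms $L\circ\mathscr DL\to\mathbf 1\to\mathscr DL\circ L$ give the adjunctions
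$$\begin{aligned}\mathrm{HOM}(L\circ X,Y)&\simeq\mathrm{HOM}(X,\mathscr DL\circ Y),\\ \mathrm{HOM}(Y,X\circ L)&\simeq\mathrm{HOM}(Y\circ\mathscr DL,X).\end{aligned}\tag{9}$$

*The dual of $L$.* Lemma 4(b) gives an epimorphism $L\circ S(\tilde e_i\mathbf 0)\to S(\mathbf 0)=\mathbf 1$. By (9) there is a nonzero morphism $S(\tilde e_i\mathbf 0)\to\mathscr DL$. Hence
$$\mathscr DL\simeq S(\tilde e_i\mathbf 0),\qquad\text{and}\qquad\varepsilon_i(\tilde e_i\mathbf 0)=-1 .$$

*The operator $\widetilde F_i$.* Let $S(z)$ be a quotient of $L\circ S(x)$ or a subobject of $S(x)\circ L$. By (9), $S(x)$ is a composition factor of $\mathscr DL\circ S(z)$ or of $S(z)\circ\mathscr DL$. Lemma 4(a) gives
$$\varepsilon_i(x)\le\varepsilon_i(z)-1 .$$
By Lemma 4(b) this forces $z=\tilde f_ix$, and that factor occurs only once. Therefore
$$\operatorname{hd}(L\circ S(x))\simeq S(\tilde f_ix)\simeq\operatorname{soc}(S(x)\circ L).\tag{10}$$

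*The operator $\widetilde E_i$.* By (9) and (10), the space
$$\mathrm{HOM}(S(x)\circ\mathscr DL,S(z))\simeq\mathrm{HOM}(S(x),S(z)\circ L)$$
is one-dimensional if $x=\tilde f_iz$, and zero otherwise. Hence $\operatorname{hd}(S(x)\circ\mathscr DL)\simeq S(\tilde e_ix)$.

*The function $\varepsilon_i$.* By (10), the image of a nonzero morphism $L\circ S(x)\to S(x)\circ L$ has both head and socle isomorphic to $S(\tilde f_ix)$. This factor occurs only once, so the image is simple. Simple objects have only scalar endomorphisms, so the morphism is a multiple of the composite in Lemma 4(b). Thus the HOM space is one-dimensional, and its degree gives $\varepsilon_i(S(x))=\varepsilon_i(x)$.

We have shown that the bijection $K$ carries $\operatorname{wt},\varepsilon_i,\varphi_i,\widetilde E_i,\widetilde F_i$ to the crystal data of $\mathbf B$. So these data satisfy the crystal axioms, and $K$ is an isomorphism. ∎

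This completes the proof of the Theorem.

## 6. The recursive form

We finish by reading off the remaining main statements of [KN].

Formula (1) now says that $\varepsilon_i(M)=\max(0,\varepsilon_i(QM))$ for $M\in B_w(\infty)$. This is [KN, Cor. 7.3].

By [L2, Thm. 3.7], there is an equivalence $\widetilde{\mathscr C}_w\simeq\widetilde{\mathscr C}_{w^{-1}}$ that reverses products and sends $L_i$ to $L_i$. So the Theorem for $w^{-1}$ gives the starred crystal structure on $\operatorname{Irr}\widetilde{\mathscr C}_w$. In particular $\mathrm{HOM}(X\circ L_i,L_i\circ X)$ is one-dimensional. Write its degree as $2d_i\varepsilon_i^*(X)+(\alpha_i,\operatorname{wt}X)$, and put
$$\mathfrak d_i(X)=\varepsilon_i(X)+\varepsilon_i^*(X)+\langle h_i,\operatorname{wt}X\rangle .$$

Let $j=i_\ell$. In this section primes refer to $w'=ws_j$ and its word $(i_1,\dots,i_{\ell-1})$. Kashiwara and Nakashima define $\mathbf E^*\colon\operatorname{Irr}\widetilde{\mathscr C}_w\to\operatorname{Irr}\widetilde{\mathscr C}_{w'}$ by
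$$\mathbf E^*(C_{-\Lambda}\circ QM)=Q'(\tilde e_j^{*\max}\mathsf M_\Lambda)^{-1}\circ Q'(\tilde e_j^{*\max}M)\qquad(\Lambda\text{ dominant}).$$

**Corollary** ([KN, Main Theorem 7.1]). *For every simple $X$ we have $K(X)=\bigl(K'(\mathbf E^*X),\,\varepsilon_j^*(X)\bigr)$. Consequently $\varepsilon_i(X)=\varepsilon_i(\mathbf E^*X)$ for $i\ne j$,*
$$\varepsilon_j(X)=\max\bigl(\varepsilon_j(\mathbf E^*X),\ -\varepsilon_j^*(X)-\langle h_j,\operatorname{wt}X\rangle\bigr),$$
*and*
$$\bigl(\mathbf E^*\widetilde F_iX,\ \varepsilon_j^*(\widetilde F_iX)\bigr)=\begin{cases}\bigl(\mathbf E^*X,\ \varepsilon_j^*(X)+1\bigr)&\text{if }i=j\text{ and }\mathfrak d_j(X)=0,\\[2pt] \bigl(\widetilde F_i\mathbf E^*X,\ \varepsilon_j^*(X)\bigr)&\text{otherwise.}\end{cases}$$

*Proof.* Write $X=C_{-\Lambda}\circ QM$ and $x=K(X)=s(M)-m(\Lambda)$.

The operator $\tilde e_j^{*\max}$ maps $B_w(\infty)$ to $B_{w'}(\infty)$ and deletes the last entry of the string. Deleting the last entry of $m(\Lambda)$ gives $m'(s_j\Lambda)$, so $Q'(\tilde e_j^{*\max}\mathsf M_\Lambda)\simeq C'_{s_j\Lambda}$ by (8). Hence $\mathbf E^*$ is well defined, and $K'(\mathbf E^*X)=(x_1,\dots,x_{\ell-1})$.

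The module $\tilde f_j^*M$ lies in $B_w(\infty)$, since it has the same image as $M$ under $\tilde e_j^{*\max}$. So $Q$ does not kill the morphism $M\circ L(j)\to L(j)\circ M$ of (M3). Using (Q2), we get a nonzero morphism $X\circ L_j\to L_j\circ X$ of degree
$$2d_j\varepsilon_j^*(M)+(\alpha_j,\operatorname{wt}M)-(\alpha_j,w\Lambda+\Lambda)=2d_jx_\ell+(\alpha_j,\operatorname{wt}X).$$
Thus $\varepsilon_j^*(X)=x_\ell$, which proves the first assertion.

Finally, $\sigma_\ell(x)=-x_\ell-\langle h_j,\operatorname{wt}x\rangle$, so $\mathfrak d_j(X)=\varepsilon_j(x)-\sigma_\ell(x)$. This vanishes exactly when $\tilde f_j$ acts on the last coordinate, which is always the case if $j$ does not occur in $(i_1,\dots,i_{\ell-1})$. The remaining formulas are now those of §2.1. ∎
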